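\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\amp}{amp}

\begin{document}
\title{Hopf bifurcation of viscous flow past a rotating or freely falling rigid body of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
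\maketitle

\begin{abstract}
Consider a rigid body in a three-dimensional viscous fluid, either towed in a screw motion or falling under gravity.
Hopf bifurcation from the steady regime has so far been proved when the body is kept from rotating or is a sphere.
Rotation produces a drift with an unbounded coefficient and puts essential spectrum at infinitely many points of the imaginary axis.
We show that a simple eigenvalue crossing the axis still generates a locally unique curve of time-periodic solutions.
The result covers towed rotating bodies and spinning falls of bodies of any shape, as well as planar falls of mirror-symmetric bodies.
No smallness, rationality or Diophantine condition is imposed.
The proof adapts an idea of Asami and Hishida, who recovered the missing regularity in time by spending one power of the weight $1+|x|$.
\end{abstract}

\section{Introduction}

Let a rigid body move through a viscous incompressible fluid that occupies the rest of $\R^3$.
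Seen from a frame attached to it, the body is a fixed set $\cB$, the closure of a bounded domain of class $C^2$.
We assume that $D=\R^3\setminus\cB$ is connected.
If the fluid has unit viscosity and density, its velocity $u$ and pressure $p$ obey
\begin{equation}
\begin{split}
&\partial_tu+(u-W)\cdot\nabla u+\omega\times u=\dv\Sigma(u,p),\qquad \dv u=0\quad\mbox{in $D$},\\
&u|_{\partial D}=W,\qquad u\to0\quad\mbox{as $|x|\to\infty$}.
\end{split}
\label{ns}
\end{equation}
Here $W=\eta(t)+\omega(t)\times x$ is the velocity of the body, $\Sigma=2\mathbb Du-p\mathbb I$, and $\mathbb Du$ is the symmetric part of $\nabla u$.
For a towed body, $W$ is given.
For a falling body it is determined, together with the direction $\gamma(t)$ of gravity, by
\begin{equation}
\begin{split}
&\int_{\cB}m\,(\partial_tW+\omega\times W)\cdot\varphi\,dx+\int_{\partial D}\Sigma(u,p)\nu\cdot\varphi\,dS
=\mu\int_{\cB}(m-1)\gamma\cdot\varphi\,dx,\\
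&\partial_t\gamma+\omega\times\gamma=0,\qquad|\gamma|=1,
\end{split}
\label{fall}
\end{equation}
for all rigid fields $\varphi$, see \cite{Se,Ga02}.
The density $m\in L^\infty(\cB)$ has a positive lower bound, $\nu$ is the outer normal of $D$, and $\mu$ is the strength of gravity.

Steady solutions exist for data of any size \cite{Se,Ga-b}.
In experiments they give way to oscillations once the speed or the weight is large enough, and falling bodies begin to zigzag or to wobble \cite{ERFM}.
This is usually explained by a Hopf bifurcation.
The classical theorem \cite{CR} does not apply in exterior domains, because zero lies in the essential spectrum.
That difficulty was overcome for translating obstacles by Sazonov \cite{Sa} and Galdi \cite{Ga16a,Ga16b}, and in the whole space by Melcher, Schneider and Uecker \cite{MSU}.
Galdi \cite{Ga21} then treated a falling sphere.
Bonheure, Galdi and Gazzola \cite{BGG} treated a spring-mounted body of any shape whose rotation is prevented by a couple.
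In all these problems one can work in a frame that does not rotate, so the term $(\omega\times x)\cdot\nabla u$ is absent.
When it is present, spectral instability is known to imply nonlinear instability \cite{GN}.
To our knowledge, however, the existence of a bifurcating oscillation has remained open, both for a towed rotating body and for a falling body other than a sphere.

There are two obstructions.
First, rotation with angular speed $\Omega$ makes the essential spectrum touch the imaginary axis at every point of $i\Omega\mathbb Z$ \cite{FN}.
The harmonics $ik\beta$ of an oscillation with frequency $\beta$ generally come arbitrarily close to this set.
The Sobolev theory of the periodic linear problem accordingly requires $\beta/\Omega\in\mathbb Q$ \cite{EK,Ei}, and Eiter \cite{Ei} showed that its basic estimate fails in $L^2(\R^3)$ for irrational ratios.
Small forced oscillations can be constructed without this restriction \cite{Hi22}.
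In a bifurcation problem, though, the basic flow is large, $\beta$ is an unknown, and one has to differentiate with respect to it.
Second, the angular velocity of a falling body is itself unknown, and it multiplies an unbounded coefficient.

Our aim is to prove the Hopf theorem in spite of these obstructions (Theorem \ref{main}).
The starting point is the work of Asami and Hishida \cite{AH}.
With $\rho(x)=1+|x|$, they proved that the evolution operator $T(t,s)$ of the linear part of \eqref{ns} satisfies
\[
\|\partial_tT(t,s)f\|_q\le C(t-s)^{-1}\|f\|_q+C(t-s)^{-1/2}\|\rho f\|_q\qquad(3/2<q<\infty)
\]
on bounded time intervals.
Thus one power of $\rho$ pays for one derivative, although the problem is not parabolic.
They also split $T(t,s)$ into an explicit dominant part and a less singular remainder.
We carry both ideas over to periodic solutions, where the whole time axis matters.
We show that the periodic solution operator is differentiable in the frequency and in the screw motion, at the price of one power of $\rho$ and one time derivative (Corollary \ref{cor}).
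Its action on forces near the body splits into a resolvent without drift and a compact remainder.
We can then solve the nonlinear problem in a space with weight $\rho^a$ and differentiate the solution in a space with weight $\rho^{a-1}$.
No small divisor appears.

Several other ingredients are borrowed.
Differentiating a fixed point in a weaker norm is familiar from center manifold theory \cite{VG}.
Writing a motion as a steady screw composed with a periodic displacement comes from the theory of relative equilibria \cite{Kr,SSW}.
We absorb the displacement by a local change of variables, as in \cite{CT}.
Time integrals of the Stokes kernel along a screw have been estimated in many papers, for instance \cite{DKN}.

Section \ref{s-res} states the theorem, and section \ref{s-aux} contains three auxiliary lemmas.
The weighted estimates on the whole space are proved in section \ref{s-wh}.
In section \ref{s-ref} we rewrite the problem as an operator equation, whose linearization is studied in section \ref{s-lin}.
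Section \ref{s-red} reduces the equation to finite dimensions, and section \ref{s-hopf} completes the proof.

\section{Main results}
\label{s-res}

We first fix notation.
The norm of $L^r(\R^3)$ is $\|\cdot\|_r$, the Helmholtz projection on $\R^3$ is $P$, and $\kk=1+|k|$.
For $c\in\R$ and $r\in\{2,4\}$, let $M^r_c$ be the completion of $C_0^\infty(\R^3)$ in the norm
\[
\|f\|_{r,c}=\sup_{x\in\R^3}\rho(x)^c\|f\|_{L^r(B_1(x))}.
\]
Elements of $M^4_0$ are called \emph{decaying}.
We write $[u,v]=u\cdot\nabla v-v\cdot\nabla u$ and $\Phi_*v=((\nabla\Phi)v)\circ\Phi^{-1}$.
The time-one flow of a rigid field $q$ is $\exp q$.
We extend $u$ to $\cB$ by $W$, and $m$ to $D$ by $1$.

Let $(U,W_0,\gamma_0)$ be a steady solution at $\mu=\mu_0$, with $U\in L^6$, $\nabla U\in L^2$ and $W_0=\eta_0+\omega_0\times x$.
For a falling body we put $e=\gamma_0$, and \eqref{fall} gives $\omega_0=\Omega_0e$ for some $\Omega_0\in\R$.
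We consider three situations.
Each comes with two spaces $\fg$ and $\fa$ of rigid fields.

\begin{itemize}
\item[(T)] \emph{Towed rotating body.}
We solve \eqref{ns} alone, with $W=\tau(\mu)e+\Omega(\mu)e\times x$.
Here $e$ is a unit vector, $\tau$ and $\Omega$ are $C^1$, $\tau(\mu_0)\ne0$ and $\Omega_0:=\Omega(\mu_0)\ne0$.
Put $\fg=\{0\}$, $\fa={\rm span}\{e,e\times x\}$ and $m\equiv1$, and disregard $\gamma$.

\item[(S)] \emph{Spinning fall.}
We solve \eqref{ns}--\eqref{fall}, and $\Omega_0\ne0$, $\eta_0\cdot e\ne0$.
We move the origin to the axis of $W_0$, so that $\eta_0$ is parallel to $e$.
Let $\fg$ consist of all rigid fields, and let $\fa$ be as in (T).

\item[(P)] \emph{Planar fall.}
We solve \eqref{ns}--\eqref{fall}, and $\eta_0\neq0$.
The body, its density and the steady solution are invariant under reflection in a plane through the origin, which forces $\Omega_0=0$.
Throughout the paper, only invariant fields are admitted in this case.
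Let $\fg$ consist of the invariant rigid fields, and $\fa$ of the translations parallel to the plane.
\end{itemize}

In each case $V_0:=W_0\in\fa$, and every $V\in\fa$ near $V_0$ has the form
\begin{equation}
V=\xi+\Omega e\times x,\qquad\xi\ne0,\qquad\Omega e\times\xi=0.
\label{screw}
\end{equation}
We use the following known fact.
If a steady flow $U$ past a body moving with such a screw satisfies $U\in L^6$ and $\nabla U\in L^2$, then it is bounded, it is smooth in $D$, and
\begin{equation}
U=O(|x|^{-1}),\qquad\nabla U=O(|x|^{-3/2})\qquad(|x|\to\infty).
\label{decay}
\end{equation}
See \cite{GK,DKN} for $\Omega\ne0$ and \cite[Chapter X]{Ga-b} for $\Omega=0$.

The linearization at a steady solution $(U,W_s,\gamma_s)$ reads
\begin{equation}
\begin{split}
&\partial_tu+(U-W_s)\cdot\nabla u+\omega_s\times u+(u-W)\cdot\nabla U+\omega\times U=\dv\Sigma(u,p),\\
&\dv u=0,\qquad u|_{\partial D}=W,\\
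&\int_{\cB}m(\partial_tW+\omega_s\times W+\omega\times W_s)\cdot\varphi+\int_{\partial D}\Sigma\nu\cdot\varphi=\mu\int_{\cB}(m-1)\gamma\cdot\varphi,\\
&\partial_t\gamma+\omega_s\times\gamma+\omega\times\gamma_s=0,\qquad\gamma\cdot\gamma_s=0.
\end{split}
\label{lin}
\end{equation}
In case (T), only the first two lines remain, with $W=0$.
We call $\lambda$ an \emph{eigenvalue} if \eqref{lin} has a solution $e^{\lambda t}\Upsilon$, where $\Upsilon=(u,W,\gamma)\ne0$ and $u\in W^{1,2}_{\rm loc}$ is decaying.
Our hypotheses concern a number $\beta_0>0$.

\begin{itemize}
\item[(H1)] At $\mu_0$, the eigenvalue $i\beta_0$ is simple.
That is, its eigenvector $\Upsilon_0$ is unique up to a factor, and \eqref{lin} has no decaying solution $e^{i\beta_0t}(\Upsilon_1+t\Upsilon_0)$.

\item[(H2)] At $\mu_0$, the numbers $ik\beta_0$ with $k=0,2,3,\dots$ are not eigenvalues.
Moreover $\beta_0\notin\Omega_0\mathbb Z$, and in case (S) also $\Omega_0\notin\beta_0\mathbb Z$.

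\item[(H3)] There is $\kappa\in\mathbb C$ with $\re\kappa\ne0$ such that, for $\mu$ near $\mu_0$ with $(\mu-\mu_0)\re\kappa>0$, the steady solution at $\mu$ has an eigenvalue $i\beta_0+\kappa(\mu-\mu_0)+o(|\mu-\mu_0|)$.
\end{itemize}

The steady solutions in (H3) are those given by item 1 of the theorem below.

To describe the periodic solutions we use a frame that follows the mean motion of the body.
Fix $R$ with $\cB\subset B_{R-2}$, and a radial function $\chi\in C_0^\infty(B_R)$ equal to $1$ on $B_{R-1}$.
A rigid field $q=\eta+\omega\times x$ has the solenoidal lift
$b_q=\frac12\rot\{\chi(\eta\times x-|x|^2\omega)\}$.
Let $\Phi_q$ be the time-one flow of $b_q$, and put
\[
J=\nabla\Phi_q,\qquad\Xi_q=\exp(-q)\circ\Phi_q.
\]
These maps preserve volume.
For small $q$, the map $\Xi_q$ is the identity near $\cB$ and a rigid motion outside $B_R$.
Given $V\in\fa$, a small function $q(t)\in\fg$ and a solenoidal field $v(x,t)$, we set
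\begin{equation}
\begin{split}
&\widetilde W=J^{-1}\big(V\circ\Phi_q+\partial_q\Phi_q[\partial_tq]\big),\\
&u=\Xi_{q*}v,\qquad W=\widetilde W\ \mbox{ on $\cB$},\qquad\gamma=J^{-1}e\ \mbox{ on $\cB$}.
\end{split}
\label{rep}
\end{equation}
This means that the position of the body in an inertial frame is $\exp(tV)\circ\exp q(t)$.
In case (T) we simply have $q=0$, $u=v$ and $W=V$.
We take $v$ and $q$ to be $2\pi$-periodic in $\theta=\beta t$.
We call $q$ \emph{normalized} if its mean lies in a fixed complement of $\fa\cap\fg$ in $\fg$.
This removes the invariance under $\exp\fa$.

Let $X_{c,k}$ be the space of solenoidal fields $v\in M^4_c$ with finite norm
\[
\|v\|_{X_{c,k}}=\|v\|_{4,c}+\|\rho^{-3}\nabla v\|_2+\kk^{1/2}\|\rho^{-3}v\|_2 .
\]
For a family of spaces $E_k$, we denote by $h^n(E)$ the space of real Fourier series $\sum v_ke^{ik\theta}$ with $\sum\kk^{2n}\|v_k\|^2_{E_k}<\infty$.

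\begin{theorem}
Let $a\in(3/4,1)$.
In any of the cases {\rm (T), (S), (P)}, suppose that {\rm (H1)} and {\rm (H2)} hold.
\begin{enumerate}
\item
The steady solution continues to a curve of steady solutions for $\mu$ near $\mu_0$.
They have the form \eqref{rep} with time-independent $(v,q,V)$.
The curve is continuous when $v$ is measured in $X_{a,0}$, and $C^1$ when $v$ is measured in $X_{a-1,0}$.

\item
Suppose also {\rm (H3)}.
Then there are $C^1$ functions $\mu_\ep,\beta_\ep,V_\ep$ of $\ep\in[0,\ep_0)$ and a continuous curve
\[
(v_\ep,q_\ep)\in h^2(X_a)\times H^3(\mathbb T;\fg),
\]
starting from $(\mu_0,\beta_0,V_0)$ and $(U,0)$, with the following properties.
For $\ep>0$, formula \eqref{rep} defines a strong solution $(u_\ep,W_\ep,\gamma_\ep)$ at $\mu=\mu_\ep$, of minimal period $2\pi/\beta_\ep$, and
\begin{equation}
\sup_t\big(\|\nabla u_\ep(t)\|_2+\|u_\ep(t)\|_{4,a}\big)<\infty.
\label{class}
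\end{equation}
As $\ep\to0$ we have, for some constant $(\mu_2,\beta_2,V_2)$,
\begin{align}
(\mu_\ep,\beta_\ep,V_\ep)&=(\mu_0,\beta_0,V_0)+\ep^2(\mu_2,\beta_2,V_2)+o(\ep^2),\label{exp1}\\
(u_\ep,W_\ep,\gamma_\ep)&=(U,W_0,\gamma_0)+2\ep\re\big(e^{i\beta_\ep t}\Upsilon_0\big)+O(\ep^2).\label{exp2}
\end{align}
The last expansion is uniform in $t$, with $u_\ep$ measured in $L^2_{\rm loc}$.

\item
Suppose {\rm (H3)}.
Consider any solution of the form \eqref{rep} with $q$ normalized, $(\mu,\beta,V)$ close to $(\mu_0,\beta_0,V_0)$, and $(v,q)$ close to $(U,0)$ in $h^2(X_a)\times H^3$.
Then it is one of the steady solutions of item 1 or a time shift of one of the solutions of item 2.
\end{enumerate}
\label{main}
\end{theorem}

\begin{remark}
In case (S) the bifurcating body wobbles periodically about a screw motion with vertical axis, so its path has two frequencies.
In case (P) it oscillates about a straight line.
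The latter is the setting for the zigzag of a spheroid or a rounded plate, and simplicity is required there only among mirror-symmetric perturbations.
\end{remark}

\begin{remark}
The arithmetic conditions in (H2) are void in case (P), and otherwise exclude only integer ratios.
The harmonics $ik\beta_0$ with $k\ge2$ may approach the essential spectrum or lie on it.
In case (T), condition (H1) is the usual simplicity in $L^2$, see Remark \ref{rem-L2}.
\end{remark}

\begin{remark}
As in \cite{Ga16b,Ga21,BGG}, the spectral conditions are hypotheses, and we do not verify them for a particular body.
We do not discuss the stability of the periodic solutions, and our curve is only shown to be $C^1$.
Falls without spin are covered only in the symmetric class (P).
A homogeneous sphere violates (H2), because its orientation is arbitrary, so the theorem complements \cite{Ga21} and does not contain it.
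\end{remark}

From now on $\pi=(\lambda,V,\mu)$ ranges over a small convex neighborhood $\Pi$ of $\pi_0=(i\beta_0,V_0,\mu_0)$ in $\{\re\lambda\ge0\}\times\fa\times\R$.
Since all Fourier series are real, we discuss only the modes $k\ge0$.
The operator $\Lambda$ multiplies the mode $k\geq0$ by $k\lambda$.
For $\lambda=i\beta$ it is $\partial_t=\beta\partial_\theta$, and the other values of $\lambda$ serve to exploit (H3).
Constants $C$ do not depend on $k$ or $\pi$.

\section{Some auxiliary results}
\label{s-aux}

For $V$ as in \eqref{screw} we put
\[
\mathcal L_Vv=-\Delta v-[V,v],\qquad[V,v]=\dv(v\otimes V)-\Omega e\times v.
\]
This operator commutes with $P$ and with $\rot$.
In the first lemma, the drift costs exactly one power of $\rho$.

\begin{lemma}
Let $\re\sigma\ge0$, and let $\sigma v+\mathcal L_Vv=f+\dv F$ in $\R^3$.
Then
\[
\|\rho^{-3}\nabla v\|_2+|\sigma|^{1/2}\|\rho^{-3}v\|_2\le CM,\qquad
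M:=\|\rho^{-2}v\|_2+\|\rho^{-3}f\|_2+\|\rho^{-3}F\|_2,
\]
whenever $M<\infty$.
\label{energy}
\end{lemma}

\begin{proof}
By elliptic regularity, $v\in W^{1,2}_{\rm loc}$.
Let $w=\rho^{-3}\chi(x/n)$, so that $|\nabla w|\le C\rho^{-4}$ and $w|V|\le C\rho^{-2}$.
Testing with $w^2\bar v$ gives
\[
\big|\,\sigma\|wv\|_2^2+\|w\nabla v\|_2^2\,\big|\le C(\|w\nabla v\|_2+M)M.
\]
The left side is at least $2^{-1/2}(|\sigma|\|wv\|_2^2+\|w\nabla v\|_2^2)$.
Now let $n\to\infty$.
\end{proof}

\begin{lemma}
Let $\re\sigma\ge0$, and let $v$ be solenoidal and decaying.
If $\sigma v+\mathcal L_Vv$ annihilates all solenoidal fields in $C_0^\infty(\R^3)$, then $v=0$.
\label{liou}
\end{lemma}

\begin{proof}
We have $(\sigma+\mathcal L_V)\rot v=0$.
Hence $e^{\sigma t}\exp(tV)_*\rot v$ is a tempered solution of the heat equation, and it equals $\rot e^{t\Delta}v$.
Consequently $\|\rot v\|_\infty\le Ct^{-1/2}\|v\|_{4,0}$ for all $t\ge1$.
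So $\rot v=0$, and $v$ is harmonic and decaying.
\end{proof}

We need two classes of forces.
The first is $Y_b=M^2_{b+1}\times M^2_b$, whose element $y=(f,F)$ stands for $f+\dv F$.
For the second, let $H$ be the space of solenoidal fields in $W^{1,2}(\R^3)$, with the norms
\[
|\varphi|_k^2=\|\nabla\varphi\|_2^2+\kk\|\varphi\|_2^2.
\]
Let $G_k$ be the space of bounded functionals on $(H,|\cdot|_k)$ that vanish on every $\varphi$ with $\varphi|_{B_R}=0$.
We call them \emph{local forces}.

Take $\chi_1\in C_0^\infty(B_{R+1})$ equal to $1$ on $B_R$.
For solenoidal $\varphi$ put $E\varphi=\chi_1\varphi-\mathbb B[\varphi\cdot\nabla\chi_1]$, where $\mathbb B$ is the Bogovskii operator of the annulus $R<|x|<R+1$ \cite[Section III.3]{Ga-b}.
In case (P) we average $E\varphi$ with its mirror image.
Then $E\varphi\in H$ is supported in $\overline{B_{R+1}}$ and equals $\varphi$ on $B_R$, and
\begin{equation}
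|E\varphi|_k\le C\big(\|\nabla\varphi\|_{L^2(B_{R+1})}+\kk^{1/2}\|\varphi\|_{L^2(B_{R+1})}\big).
\label{cut}
\end{equation}
Note that $g(\varphi)=g(E\varphi)$ for $g\in G_k$.

\begin{lemma}
For $g\in G_k$ there is a unique $w=Ag\in H$ with
\[
(1+k\lambda)\int w\cdot\varphi+\int\nabla w:\nabla\varphi=g(\varphi)\qquad(\varphi\in H).
\]
Put $Bg=w+[V,w]$, regarded as the pair $(w-\Omega e\times w,\,w\otimes V)$.
For $c<1$ and $b<2$, the operators
\[
A:h^n(G)\to h^n(X_c),\qquad B:h^n(G)\to h^n(Y_b)
\]
are bounded and depend smoothly on $\pi$ in norm, and $B$ is compact.
\label{damp}
\end{lemma}

\begin{proof}
Let $|\lambda-i\beta_0|\le\beta_0/2$ and $s=1+k\lambda$.
Then $0\le\arg s\le2\pi/3$ and $|s|\simeq\kk$.
After multiplication by $e^{-i\pi/3}$ the form is coercive for $|\cdot|_k$, uniformly in $k$.
So $w$ exists and $|w|_k\le C\|g\|_{G_k}$.

The kernel of $(s-\Delta)^{-1}P$ is
\[
K_s=\Gamma_s\mathbb I+s^{-1}\nabla^2(\Gamma_0-\Gamma_s),\qquad\Gamma_s=\frac{e^{-\sqrt s|x|}}{4\pi|x|}.
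\]
It satisfies $|K_s|+|\nabla K_s|\le C\kk^{-1}|x|^{-3}$ for $|x|\ge1$.
For $|x|\ge R+2$, the components of $w(x)$ are obtained by applying $g\circ E$ to the columns of $K_s(x-\cdot)$.
By \eqref{cut},
\[
|w(x)|\le C\kk^{-1/2}|x|^{-3}\|g\|_{G_k}\qquad(|x|\ge R+2).
\]
These two bounds show that $A$ is bounded and that $\|Bg\|_{Y_b}\le C\kk^{-1/2}\|g\|_{G_k}$.
Together with Rellich's theorem they also show that $B$ is compact on each mode, and hence on $h^n(G)$.
Since $w$ is holomorphic in $\lambda$, smoothness follows from Cauchy's estimates.
\end{proof}

\section{Resolvent on the whole space}
\label{s-wh}

Let $Q(t)$ be the rotation about $e$ through the angle $\Omega t$.
The evolution associated with $\mathcal L_V$ on $\R^3$ and its Laplace transform are
\[
\begin{split}
(T_V(t)y)(x)&=Q(t)^\top\big(e^{t\Delta}Py\big)(Q(t)x+t\xi),\\
S(\sigma,V)y&=\int_0^\infty e^{-\sigma t}T_V(t)y\,dt\qquad(\re\sigma\ge0).
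\end{split}
\]
By \eqref{screw} we have $|Q(t)x+t\xi|=|x+t\xi|$.
This is why radial weights do not see the rotation.
Put $\varkappa(t)=t^{-1/2}+t^{-7/8}$.

\begin{lemma}
Let $0<b<2$, $j\in\{0,1,2\}$ and $y\in Y_b$.
Then
\begin{equation}
\|\nabla^jT_V(t)y\|_{L^4(B_1(x))}\le Ct^{-j/2}\varkappa(t)\big(1+|x+t\xi|+\sqrt t\big)^{-b}\|y\|_{Y_b}.
\label{ker}
\end{equation}
Moreover, put $\alpha(b)=\min\{b/2,\,b-1/2\}$.
If $l\ge0$, $b>l+1/2$ and $b\ne1$, then
\begin{equation}
\int_0^\infty t^l\varkappa(t)\big(1+|x+t\xi|+\sqrt t\big)^{-b}dt\le C\rho(x)^{l-\alpha(b)}.
\label{int}
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{ker} it is enough to treat $e^{t\Delta}P$, that is, $V=0$.
The kernel of $\nabla^je^{t\Delta}P$ is bounded by $C(|x|+\sqrt t)^{-3-j}$.
Let $\delta=1+\sqrt t$ and $r=\delta+|x|$.
On the set $|x'|<r/2$ we have $|x-x'|+\delta\ge r/2$.
Treating this set and its complement separately, we get
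\[
\int\frac{\rho(x')^{-b}\,dx'}{(|x-x'|+\delta)^4}
+\frac1\delta\int\frac{\rho(x')^{-b-1}\,dx'}{(|x-x'|+\delta)^2}\le\frac C{\delta\,r^b}.
\]
The first term controls $F$ and the second controls $f$.
For $t\ge1$ the bound on the kernel varies by a bounded factor over unit balls, and \eqref{ker} follows.
For $t<1$ the same argument handles the parts of $f$ and $F$ outside $B_2(x)$.
For the parts inside we use $\|\nabla^ie^{t\Delta}P\|_{L^2\to L^4}\le Ct^{-i/2-3/8}$ with $i=j,j+1$.

In \eqref{int} we may assume that $r=|x|$ is large, and we use $|x+t\xi|\ge\big|r-t|\xi|\big|$.
The ranges $t|\xi|<r/2$ and $t|\xi|>2r$ contribute at most $Cr^{l+1/2-b}$.
The remaining range contributes at most
\[
Cr^{l-1/2}\int_0^{r}(s+\sqrt r)^{-b}ds\le C\big(r^{l+1/2-b}+r^{l-b/2}\big).\qedhere
\]
\end{proof}

\begin{proposition}
Let $1/2<b<2$, $b\ne1$, $y\in Y_b$ and $v=S(k\lambda,V)y$.
\begin{enumerate}
\item
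We have $(k\lambda+\mathcal L_V)v=Py$ and $\|v\|_{X_{\alpha(b),k}}\le C\|y\|_{Y_b}$, and $v$ is continuous in $\pi$ in this norm.
If $b>3/2$, then also $\|\nabla v\|_2\le C\|y\|_{Y_b}$.
\item
If $b>3/2$, then $\pi\mapsto v\in X_{b/2-1,k}$ is $C^1$ and
\[
\|\partial_\pi v\|_{X_{b/2-1,k}}\le C\kk\|y\|_{Y_b}.
\]
For $k=0$, the derivative $\partial_Vv$ is decaying.
\item
If $\re\sigma\ge0$ and $\sigma\notin i\Omega\mathbb Z$, then $S(\sigma,V)$ and $\partial_\sigma S(\sigma,V)$ are bounded from $Y_b$ to $M^4_b$.
\end{enumerate}
\label{whole}
\end{proposition}

\begin{proof}
{\it Item 1.}
By \eqref{ker} and \eqref{int} with $l=0$, we have $\|v\|_{4,\alpha(b)}\le C\|y\|_{Y_b}$.
By dominated convergence, $v$ is continuous in $\pi$ with values in $L^4_{\rm loc}$.
If $y$ has compact support, the bound also holds with a larger $b$.
For such $y$ it follows that $v\in M^4_{\alpha(b)}$, continuously in $\pi$, and density extends this to all $y\in Y_b$.

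The equation is obtained by integrating $\partial_t(e^{-k\lambda t}T_V(t)y)$ over $(0,\infty)$.
Its right side is $Pf+\dv\widetilde F$, where $\widetilde F$ results from applying $P$ to the columns of $F$.
Since $b>1/2$ and $\rho^{-2}$ is an $A_2$ weight \cite[Chapter V]{St},
\[
\|\rho^{-1}Pf\|_2+\|\rho^{-1}\widetilde F\|_2\le C\|y\|_{Y_b}.
\]
Also $M^4_c\subset L^2(\rho^{-4}dx)$ for $c>-1/2$.
Lemma \ref{energy} therefore gives the remaining parts of the norm.
Applied to the difference of two solutions, it gives their continuity in $\pi$.

If $b>3/2$, then $F\in L^2$ and $f\in L^{6/5}\cap L^2$.
For $\re\sigma>0$ we have $S(\sigma,V)y\in L^2$, and the energy identity, justified with radial cut-offs, yields
$\|\nabla S(\sigma,V)y\|_2\le C(\|f\|_{6/5}+\|F\|_2)$.
This bound passes to the limit $\re\sigma\to0$.

{\it Item 2.}
Put $S_1=\int_0^\infty te^{-\sigma t}T_V(t)\,dt$.
Then
\begin{equation}
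\begin{split}
&\partial_\sigma S=-S_1,\qquad\partial_\xi S[\xi']=(\xi'\cdot\nabla)S_1,\\
&\Omega\,\partial_\Omega S=-S-(\Delta+\xi\cdot\nabla-\sigma)S_1.
\end{split}
\label{der}
\end{equation}
The last formula is needed only in cases (T) and (S), where $\Omega\neq0$.
To derive it, substitute $t=t'/|\Omega|$ in the integral before differentiating.
The rotation then no longer depends on $\Omega$, and the derivative falls only on the Jacobian, on $e^{-\sigma t}$, on $e^{t\Delta}$ and on the shift $t\xi$.

By \eqref{ker}, the operators $S_1$, $\nabla S_1$ and $\Delta S_1$ are controlled by the integral \eqref{int} with $l=1$, $1/2$ and $0$.
Since $b>3/2$, these integrals converge.
This justifies differentiation under the integral sign and gives $\|\partial_\pi v\|_{4,b/2-1}\le C\kk\|y\|_{Y_b}$.
If $k=0$, only $l\le1/2$ occurs in $\partial_Vv$, which therefore decays.
Continuity of $\partial_\pi v$ in $M^4_{b/2-1}$ follows by density, as in item 1.

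Finally, the derivative $v'$ in a direction $(\lambda',V')$ solves
\[
(k\lambda+\mathcal L_V)v'=-k\lambda'v+[V',v].
\]
As $b/2-1>-1/2$, Lemma \ref{energy} applies to $v'$ and to differences of such derivatives.
This gives the bound and the continuity in $X_{b/2-1,k}$.

{\it Item 3.}
Choose $t_0>0$ with $Q(t_0)=\mathbb I$ and $e^{-\sigma t_0}\ne1$.
With $K=e^{t_0(\Delta+\xi\cdot\nabla)}$ we have $T_V(t+t_0)=KT_V(t)$, so that
\[
(I-e^{-\sigma t_0}K)S(\sigma,V)=\int_0^{t_0}e^{-\sigma t}T_V(t)\,dt.
\]
By \eqref{ker}, the right side maps $Y_b$ to $M^4_b$, holomorphically in $\sigma$.
The symbol of $I-e^{-\sigma t_0}K$ has no zero.
Its inverse is therefore the identity plus convolution with a Schwartz function, which depends smoothly on $\sigma$.
Such a convolution is bounded on $M^4_b$.
\end{proof}

We now fix $a\in(3/4,1)$ and introduce a strong and a weak space of periodic forces,
\[
\bY=h^2(G\times Y_{2a}),\qquad\bY_w=h^1(G\times Y_{2a-1}).
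\]
Define $\cS_\pi$ mode by mode by
\begin{equation}
\cS_\pi(g,y)=Ag+S(k\lambda,V)(Bg+y).
\label{split}
\end{equation}
Since $(\Lambda+\mathcal L_V)Ag=g-Bg$, the field $v=\cS_\pi(g,y)$ solves $(\Lambda+\mathcal L_V)v=g+y$ when tested with compactly supported elements of $H$.

\begin{corollary}
\begin{enumerate}
\item
The operators $\cS_\pi:\bY\to h^2(X_a)$ and $\cS_\pi:\bY_w\to h^1(X_{2a-3/2})$ are uniformly bounded and strongly continuous in $\pi$.
In particular, all their values are decaying.
\item
For $y\in\bY$, the map $\pi\mapsto\cS_\pi y\in h^1(X_{a-1})$ is $C^1$, and its derivative is bounded by $C\|y\|_{\bY}$.
\item
On local forces, $\cS_\pi$ is continuous in $\pi$ in norm and $\cS_\pi-A$ is compact, in both settings of item 1.
\end{enumerate}
\label{cor}
\end{corollary}

\begin{proof}
We have $\alpha(2a)=a$ and $\alpha(2a-1)=2a-3/2>0$.
Items 1 and 2 follow from Lemma \ref{damp} and Proposition \ref{whole} by dominated convergence in $k$.
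Item 3 holds because $B$ is compact, and strong convergence is uniform on compact sets.
\end{proof}

\section{The problem in the mean frame}
\label{s-ref}

Let $\mathcal H=\{\varphi\in H:\varphi|_{\cB}\in\fg\}$, and let $\mathcal H^\perp\subset G_k$ be its annihilator.
The weak form of the momentum equations in \eqref{ns}--\eqref{fall} states that
\[
\int m\big(\partial_tu\cdot\varphi+u\cdot[W,\varphi]\big)+\int(2\mathbb Du-u\otimes u):\mathbb D\varphi-\mu\int(m-1)\gamma\cdot\varphi
\]
vanishes for all compactly supported $\varphi\in\mathcal H$.
Denote this expression by $\mathcal E_b(\varphi)$.

Insert \eqref{rep}, and test with $\psi=\Xi_{q(t)*}\varphi$.
The map $\varphi\mapsto\psi$ is a bijection of $\mathcal H$, and
$\partial_t\psi=[W,\psi]-\Xi_{q*}[\widetilde W,\varphi]$.
Changing variables, we obtain
\begin{equation}
\mathcal E_b(\Xi_{q*}\varphi)=\mathcal E(\varphi),
\label{change}
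\end{equation}
where
\begin{equation}
\begin{split}
\mathcal E(\varphi)={}&\Lambda\int mJv\cdot J\varphi+\int mJv\cdot J[\widetilde W,\varphi]\\
&+\int(2\mathbb D_qv-Jv\otimes Jv):\mathbb D_q\varphi-\mu\int(m-1)e\cdot J\varphi .
\end{split}
\label{E}
\end{equation}
Here $\Lambda=\partial_t$, and $\mathbb D_qv$ is the symmetric part of $\nabla(Jv)J^{-1}$.
The equation for $\gamma$ holds automatically.
So \eqref{rep} is a solution if and only if
\begin{equation}
\mathcal E(\varphi)=0\quad\mbox{for compactly supported $\varphi\in\mathcal H$},\qquad v=\widetilde W\ \mbox{ on $\cB$}.
\label{mean}
\end{equation}
For general $\pi\in\Pi$ we keep \eqref{E} and \eqref{mean}, with $\Lambda q$ in place of $\partial_tq$ in $\widetilde W$.

Outside $B_R$ we have $J=\mathbb I$, $m=1$ and $\widetilde W=V$.
Hence
\begin{equation}
\mathcal E=\Lambda v+\mathcal L_Vv+\dv(v\otimes v)-N(v,q,\pi)
\label{N}
\end{equation}
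on solenoidal test fields, where $N$ is a local force.
It is a finite sum of terms of two types,
\[
\Lambda\int_{B_R}c\,v\cdot\varphi\qquad\mbox{and}\qquad\int_{B_R}(g_0\cdot\varphi+g_1:\nabla\varphi).
\]
Each $g_i$ is a coefficient times a component of $1$, $v$, $\nabla v$, $v\otimes v$, $\Lambda q$ or $\Lambda q\otimes v$.
All coefficients, including $c$, are smooth functions of $(q,x,\pi)$, possibly multiplied by $m$.

We write $v=b_V+v^\circ$, and introduce a multiplier $\ell\in\mathcal H^\perp$ for the constraint on $\cB$.
Our unknown is $z=(v^\circ,\ell,q)$, where $v^\circ|_{\cB}\in\fg$ and $q$ is normalized.
Subject to these two conditions, we set
\begin{align*}
\bX&=h^2(X_a)\times h^2(\mathcal H^\perp)\times H^3(\mathbb T;\fg),&\bZ&=h^2(X_a)\times H^2(\mathbb T;\fg),\\
\bX_w&=h^1(X_{a-1})\times h^1(\mathcal H^\perp)\times H^2(\mathbb T;\fg),&\bZ_w&=h^1(X_{a-1})\times H^1(\mathbb T;\fg).
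\end{align*}
For small $q$ define
\begin{equation}
\begin{split}
\mathcal N(z,\pi)&=\big(\ell+N(v,q,\pi),\,-\dv(v\otimes v)\big),\\
\mathcal F(z,\pi)&=\big(v-\cS_\pi\mathcal N(z,\pi),\ (\widetilde W-v)|_{\cB}\big).
\end{split}
\label{F}
\end{equation}

\begin{lemma}
The map $\mathcal N:\bX\times\Pi\to\bY$ is smooth.
Its first component is also smooth from $\bX_w\times\Pi$ to $h^1(G)$.
The product $v\otimes v'$ is bounded from $h^2(X_a)\times h^1(X_{a-1})$ to $h^1(M^2_{2a-1})$.
The second component of $\mathcal F$ is smooth in both the strong and the weak spaces.
\label{smooth}
\end{lemma}

\begin{proof}
For $n>1/2$, the sequences with $\sum\kk^{2n}|c_k|^2<\infty$ form a convolution algebra.
Hence any bounded product of Banach spaces induces a bounded product of the corresponding spaces $h^n$.
Since $M^4_c\cdot M^4_{c'}\subset M^2_{c+c'}$, this gives the claims about $v\otimes v$ and $v\otimes v'$.

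Let $n\in\{1,2\}$.
Composition with a smooth coefficient is a smooth map from small $q\in H^{n+1}$ to
$H^{n+1}(\mathbb T;W^{2,2}(B_R))\subset h^{n+1}(L^\infty(B_R))$.
Moreover,
\[
h^n(X_c)\subset h^n(W^{1,2}(B_R))\cap h^{n+1/2}(L^2(B_R)).
\]
So $g_0,g_1\in h^n(L^2(B_R))$ and $cv\in h^{n+1/2}(L^2(B_R))$, with smooth dependence on $(z,\pi)$.
It remains to note that $\varphi\mapsto\int_{B_R}(g_0\cdot\varphi+g_1:\nabla\varphi)$ has norm at most $\kk^{-1/2}\|g_0\|_2+\|g_1\|_2$ in $G_k$.
The second component of $\mathcal F$ is treated in the same way.
\end{proof}

\begin{lemma}
A pair $(v,q)\in h^2(X_a)\times H^3$, with $q$ small and normalized, solves \eqref{mean} if and only if $\mathcal F(z,\pi)=0$ for some $\ell$.
This $\ell$ is unique and depends continuously on $(v,q,\pi)$.
Likewise, consider \eqref{mean} linearized at a steady zero of $\mathcal F$.
Its decaying solutions in the mode $k$ correspond exactly to the null vectors of $D_z\mathcal F$ in that mode of $\bX_w$.
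\label{equiv}
\end{lemma}

\begin{proof}
If $\mathcal F=0$, then \eqref{N} gives $\mathcal E=\ell$, and \eqref{mean} follows.
Conversely, suppose \eqref{mean} holds.
Then $\mathcal E(\varphi)=\mathcal E(E\varphi)$ for compactly supported $\varphi\in H$.
By \eqref{cut} and the proof of Lemma \ref{smooth}, the functional $\ell=\mathcal E\circ E$ belongs to $h^2(\mathcal H^\perp)$ and depends continuously on $(v,q,\pi)$.
Each mode of $v-\cS_\pi\mathcal N$ is a decaying solution of the homogeneous equation on $\R^3$, so it vanishes by Lemma \ref{liou}.
The same argument applies to the linearization, whose forces lie in $\bY_w$.
Their images under $\cS_\pi$ are decaying by Corollary \ref{cor}.
\end{proof}

By \eqref{decay}, the given steady solution defines a point $z_0\in\bX$ with $q=0$ and $\mathcal F(z_0,\pi_0)=0$.
By item 1 of Proposition \ref{whole}, every zero of $\mathcal F$ in $\bX$ satisfies $\nabla v\in h^2(L^2)$, and hence $v\in h^2(L^6)$.
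In particular, \eqref{decay} holds for every steady zero.

We next compare the linearizations in the two frames.
In case (T) they coincide.

\begin{lemma}
In cases {\rm (S)} and {\rm (P)}, let $(\bar v,\bar q,V)$ be a steady zero of $\mathcal F$ near the given one.
Consider perturbations $(v',q',V')$, where $V'\in\fa$ is constant, and $V'=0$ unless $\bar q=0$.
The derivative of the map \eqref{rep} sends decaying solutions of the linearization of \eqref{mean} to decaying solutions of \eqref{lin}.
\begin{enumerate}
\item
For $V'=0$ and $\lambda\notin\{0,\pm i\Omega\}$, it is a bijection between the decaying solutions proportional to $e^{\lambda t}$.
\item
At $(z_0,\pi_0)$, it is injective on time-independent $(v',q',V')$ with $q'$ normalized.
\end{enumerate}
\label{frames}
\end{lemma}

\begin{proof}
Let $(U,W_s,\gamma_s)$ be the steady solution in the body frame.
Define $\hat q\in\fg$ by
\[
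\exp(\bar q+\ep q')=\exp\bar q\circ\exp(\ep\hat q)+O(\ep^2).
\]
The map $q'\mapsto\hat q$ is invertible, and it is the identity when $\bar q=0$.
The derivative of \eqref{rep} is
\begin{equation}
u'=\Xi_{\bar q*}v'+[\zeta,U],\qquad W'=V'+\partial_t\hat q+[\hat q,W_s],\qquad\gamma'=[\hat q,\gamma_s].
\label{dmap}
\end{equation}
The field $\zeta$ is smooth, linear in $q'$, zero near $\cB$, and rigid outside a ball.
By \eqref{decay} we have $[\zeta,U]=O(|x|^{-1/2})$.
So $u'$ is decaying if and only if $v'$ is.

Now differentiate \eqref{change}.
The variation of the test field contributes nothing, because $\mathcal E_b$ vanishes on $\mathcal H$ at the steady solution.
Thus the linearized momentum equations in the two frames are equivalent.
So are the conditions on $\cB$, since $u'=v'$ there.

For item 1, note that the eigenvalues of $\hat q\mapsto[\hat q,W_s]$ and of $\omega_s\times$ lie in $\{0,\pm i\Omega\}$.
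Given a solution $e^{\lambda t}(u',W',\gamma')$ of \eqref{lin}, the second formula of \eqref{dmap} determines $\hat q$, and the first then determines $v'$.
The difference $\gamma'-[\hat q,\gamma_s]$ is annihilated by $\lambda+\omega_s\times$, so it is zero.

For item 2, suppose that $(u',W',\gamma')=0$.
From $[q',e]=0$ we get $q'=c+s\,e\times x$ for a vector $c$ and a number $s$.
In case (P), symmetry forces $s=0$, so $q'\in\fa$ and $V'=0$.
In case (S), we have $-V'=[q',V_0]=\Omega_0e\times c$.
This horizontal translation belongs to $\fa$ only if it is zero, so again $q'\in\fa$ and $V'=0$.
Normalization gives $q'=0$, and then $v'=0$.
\end{proof}

\section{The linearized operator}
\label{s-lin}

Let $L=D_z\mathcal F(z_0,\pi_0)$, and let $L_k$ be its restriction to the mode $k$.
Put $d=\dim(\fa\cap\fg)$, so that $d=0$ in case (T) and $d=2$ otherwise.

\begin{proposition}
Suppose {\rm (H1)} and {\rm (H2)}.
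Both $L:\bX\to\bZ$ and $L:\bX_w\to\bZ_w$ are Fredholm operators of index $-d$.
They have the same kernel $\{2\re(s\phi e^{i\theta}):s\in\mathbb C\}$, where $\phi$ corresponds to $\Upsilon_0$.
Their ranges have a common complement
\[
\mathcal C=\mathcal C_0\oplus\{2\re(s\psi e^{i\theta}):s\in\mathbb C\}\subset\bZ,
\]
where $\mathcal C_0$ is a $d$-dimensional space of time-independent elements.
\label{fred}
\end{proposition}

\begin{proof}
Let $(n,c,b)$ be $(2,a,2a)$ or $(1,a-1,2a-1)$.
The restriction map $h^n(X_c)\to h^n(L^2(B_r))$ is compact for every $r$, by Rellich's theorem and the factor $\kk^{1/2}$ in the norm.
Since $|U|\le C\rho^{-1}$ and $b<c+1$, the map
\begin{equation}
h^n(X_c)\ni v\longmapsto U\otimes v+v\otimes U\in h^n(M^2_b)
\label{cpt}
\end{equation}
is compact as well.
At $q=0$, the derivative of $N$ with respect to $v$ is
\[
\varphi\longmapsto-\Lambda\int(m-1)v\cdot\varphi-\int(m-1)v\cdot[V_0,\varphi],
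\]
and its second term is compact.
By item 3 of Corollary \ref{cor}, the operator $L$ therefore differs by a compact operator from
\begin{equation}
(v,\ell,q)\longmapsto\Big(v-A\big[\ell-(1+\Lambda)(m-1)v\big]+L'q,\ (1+\Lambda)q\Big),
\label{princ}
\end{equation}
where $L'$ is bounded.

We claim that \eqref{princ} is an isomorphism when the normalization of $q$ is dropped.
The operator $1+\Lambda:H^{n+1}\to H^n$ is invertible.
So it suffices to solve $v-A[\ell-s(m-1)v]=r$ for given $r\in X_{c,k}$, where $s=1+ik\beta_0$.
In terms of $w=v-r$, the problem is to find $w\in H$ with $w+Er\in\mathcal H$ and
\[
s\int mw\cdot\varphi+\int\nabla w:\nabla\varphi+s\int(m-1)r\cdot\varphi=\ell(\varphi)\qquad(\varphi\in H).
\]
For $\varphi\in\mathcal H$ the right side vanishes.
The form is uniformly coercive as in Lemma \ref{damp}, because $\inf m>0$.
By the Lax--Milgram lemma and \eqref{cut}, there is a unique $w$, and $|w|_k\le C\|r\|_{X_{c,k}}$.
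The identity then defines $\ell\in\mathcal H^\perp$, with the same bound.
Finally $w=A[\ell-s(m-1)v]$, so Lemma \ref{damp} bounds $w$ in $X_{c,k}$.
This proves the claim.

Restoring the normalization, we find that $L$ has index $-d$.
The same argument shows that $L_0$ has index $-d$ and that $L_k$ has index $0$ for $k\ge1$.
By Lemmas \ref{equiv} and \ref{frames} and by (H1)--(H2), in the weak space we have $\ker L_1=\mathbb C\phi$ and $\ker L_k=\{0\}$ for $k\ne1$.

It remains to compare the two spaces.
Suppose that a single mode $z\in\bX_w$ satisfies $L_kz\in\bZ$.
Then, for some $r\in X_{a,k}$ and $g\in G_k$,
\begin{equation}
v=r+\cS_{\pi_0}\big(g,\,-\dv(U\otimes v+v\otimes U)\big).
\label{boot}
\end{equation}
If $v\in M^4_{c'}$ with $a-1\le c'<a$, then $U\otimes v\in M^2_{c'+1}$.
By Proposition \ref{whole}, $v\in X_{c'',k}$ whenever $c''\le a$ and $c''<\alpha(c'+1)$.
Since $\alpha(c'+1)-c'\ge(1-a)/2$, finitely many steps give $z\in\bX$.

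Hence the two kernels agree.
Choose, in the strong space, a complement $\mathcal C_0$ of the range of $L_0$ and a vector $\psi$ outside the range of $L_1$.
By the regularity just proved, $\mathcal C$ meets $L\bX_w$ only at $0$.
Its dimension $d+2$ equals the codimension of both ranges.
\end{proof}

\begin{remark}
In case (T), apply item 3 of Proposition \ref{whole} twice to \eqref{boot}.
This shows that a decaying eigenvector for $i\beta_0$ lies in $M^4_{7/4}\subset L^2$.
The same holds for a decaying generalized eigenvector, for which $r$ contains $\partial_\sigma S$.
For a falling body, the term $[\zeta,U]$ in \eqref{dmap} need not lie in $L^2$.
This is why we define eigenvalues through decaying fields.
\label{rem-L2}
\end{remark}

\section{Reduction to finite dimensions}
\label{s-red}

Let $\amp(z)\in\mathbb C$ be a complex linear functional of the first Fourier coefficient of $z$, bounded on $\bX_w$, with $\amp(2\re(\phi e^{i\theta}))=1$.
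For $\hat z=(z,c)\in\bX\times\mathcal C$ and real $\ep$, consider the equation
\begin{equation}
\mathcal G(\hat z,\pi):=\big(\mathcal F(z,\pi)-c,\ \amp(z)\big)=(0,\ep).
\label{border}
\end{equation}
The usual implicit function theorem does not apply, since we can differentiate $\mathcal G$ in $\pi$ only in the weak norm.

\begin{proposition}
For $(\ep,\pi)$ near $(0,\pi_0)$, equation \eqref{border} has a unique solution $\hat z(\ep,\pi)$ near $(z_0,0)$.
It is smooth in $\ep$, and all its $\ep$-derivatives are continuous in $(\ep,\pi)$ with values in $\bX\times\mathcal C$.
Moreover, $\partial_\pi\hat z$ and $\partial_\pi\partial_\ep\hat z$ exist and are continuous with values in $\bX_w\times\mathcal C$.
\label{reduce}
\end{proposition}

\begin{proof}
Write $D\mathcal G$ for the derivative in $\hat z$.
By Lemma \ref{smooth} and Corollary \ref{cor}, for $z\in\bX$ it acts boundedly in both the strong and the weak spaces, and it is strongly continuous in $(z,\pi)$.
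By Proposition \ref{fred}, it is invertible in both spaces at $(z_0,\pi_0)$.

At this point it is even continuous in norm.
To see this, write
\[
\begin{split}
&\cS_\pi D\mathcal N(z,\pi)-\cS_{\pi_0}D\mathcal N(z_0,\pi_0)\\
&\quad=\cS_\pi\big(D\mathcal N(z,\pi)-D\mathcal N(z_0,\pi_0)\big)+(\cS_\pi-\cS_{\pi_0})D\mathcal N(z_0,\pi_0).
\end{split}
\]
The first term tends to zero by Lemma \ref{smooth}.
The second does so by item 3 of Corollary \ref{cor} and the compactness of \eqref{cpt}.
Hence, near $(z_0,\pi_0)$, the inverse of $D\mathcal G$ exists in both spaces, is uniformly bounded, and is strongly continuous.

In the strong space, $\mathcal G$ is continuous, and it is smooth in $\hat z$.
The contraction principle with parameters gives a locally unique continuous solution $\hat z(\ep,\pi)$.
For fixed $\pi$ it is smooth in $\ep$.
Each $\ep$-derivative equals $(D\mathcal G)^{-1}$ applied to a continuous expression in the preceding ones, so it is continuous.

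Fix $\ep$, and let $\hat z$ and $\hat z^*$ be the solutions at $\pi$ and $\pi^*$.
Then
\[
\Big(\int_0^1D\mathcal G\big(\hat z+s(\hat z^*-\hat z),\pi^*\big)\,ds\Big)(\hat z^*-\hat z)
=\mathcal G(\hat z,\pi)-\mathcal G(\hat z,\pi^*).
\]
We read this identity in the weak space.
Since $\mathcal N(z,\pi)\in\bY$, item 2 of Corollary \ref{cor} shows that the right side is $C^1$ in $\pi^*$.
The operator on the left has a uniformly bounded inverse, which converges strongly as $\pi^*\to\pi$.
Therefore $\partial_\pi\hat z=-(D\mathcal G)^{-1}\partial_\pi\mathcal G$ exists and is continuous.

Finally, let $w=\partial_\ep\hat z$ and $w^*=\partial_\ep\hat z^*$.
Both lie in the strong space, and
\[
D\mathcal G(\hat z^*,\pi^*)(w^*-w)=\big(D\mathcal G(\hat z,\pi)-D\mathcal G(\hat z^*,\pi^*)\big)w.
\]
Put $y=D\mathcal N(z,\pi)w$ and $y^*=D\mathcal N(z^*,\pi^*)w$.
The only term on the right that is not evidently differentiable is
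\[
\cS_{\pi^*}(y^*-y)+(\cS_{\pi^*}-\cS_\pi)y.
\]
Since $w$ lies in the strong space, Lemma \ref{smooth} shows that $y^*\in\bY_w$ is a smooth function of $(z^*,\pi^*)\in\bX_w\times\Pi$.
By the previous step it is $C^1$ in $\pi^*$.
Since $y\in\bY$, item 2 of Corollary \ref{cor} applies to the second summand.
Thus $\partial_\pi w$ exists.
The resulting formula for it involves only continuous quantities.
\end{proof}

\section{Bifurcation}
\label{s-hopf}

\noindent{\it Proof of Theorem \ref{main}}.
Write the $\mathcal C$-component of $\hat z(\ep,\pi)$ as $f_0+2\re(f_1\psi e^{i\theta})$, with $f_0\in\mathcal C_0$ and $f_1\in\mathbb C$.
In case (T) we have $\mathcal C_0=\{0\}$, and we instead let $f_0$ be $V$ minus the prescribed velocity at $\mu$.
In all cases $f_0$ takes values in a two-dimensional space, and our problem reduces to $f_0=0$, $f_1=0$.

The map $\mathcal F$ commutes with shifts in $\theta$.
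By uniqueness, a shift by half a period turns $\hat z(\ep,\pi)$ into $\hat z(-\ep,\pi)$.
So $f_0$ is even in $\ep$ and $f_1$ is odd.
Also $\hat z(0,\pi)$ is invariant under all shifts.
It is therefore steady and independent of $\lambda$.
We may write
\[
f_1=\ep h,\qquad h(\ep,\pi)=\int_0^1\partial_\ep f_1(s\ep,\pi)\,ds.
\]
By Proposition \ref{reduce}, the pair $(f_0,h)$ is $C^1$ in $(\ep,\pi)$, and it is smooth and even in $\ep$.

\medskip
\noindent{\it Step 1: the steady curve.}
We show that $\partial_Vf_0(0,\pi_0)$ is invertible.
This is trivial in case (T).
In the other cases, suppose that it annihilates $V'$, and differentiate $\hat z(0,\pi)$ in that direction.
We obtain a time-independent solution $(v',q',V')$ of the linearization of \eqref{mean}, with $q'$ normalized and
\[
v'\in\cS_{\pi_0}\bY_w+(\partial_V\cS_{\pi_0}[V'])\,\mathcal N(z_0,\pi_0).
\]
By Corollary \ref{cor} and item 2 of Proposition \ref{whole}, $v'$ is decaying.
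Since $0$ is not an eigenvalue, Lemma \ref{frames} gives $V'=0$.

So $f_0(0,\pi)=0$ has a unique local solution $V=V_s(\mu)$, of class $C^1$.
This proves item 1.

\medskip
\noindent{\it Step 2: the characteristic function.}
Put $\Theta(\lambda,\mu)=h(0,\lambda,V_s(\mu),\mu)$.
Let $L_1(\lambda,\mu)$ be the first mode of $D_z\mathcal F$ at the steady solution with parameter $\mu$.
Differentiating \eqref{border} in $\ep$ at $\ep=0$, we see that $\Theta$ and the first Fourier coefficient $\phi(\lambda,\mu)$ of $\partial_\ep z$ solve
\begin{equation}
L_1(\lambda,\mu)\phi(\lambda,\mu)=\Theta(\lambda,\mu)\psi,\qquad\amp\big(2\re(\phi(\lambda,\mu)e^{i\theta})\big)=1.
\label{char}
\end{equation}
This complex linear system has a unique solution, even in the weak space, because $D\mathcal G$ is invertible there.
In particular, $\phi(i\beta_0,\mu_0)=\phi$ and $\Theta(i\beta_0,\mu_0)=0$.

If $\lambda$ is an eigenvalue at $\mu$, then Lemmas \ref{equiv} and \ref{frames} provide a nonzero null vector of $L_1(\lambda,\mu)$.
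Its amplitude is nonzero by the invertibility of $D\mathcal G$.
After scaling it solves \eqref{char}, so $\Theta(\lambda,\mu)=0$.

The derivative of $L_1(\lambda,\mu)$ in a direction $\lambda'$ is complex linear in $\lambda'$, see \eqref{der}.
The same is then true of $\phi(\lambda,\mu)$ and $\Theta$, up to the boundary $\re\lambda=0$.
We claim that $\partial_\lambda\Theta(i\beta_0,\mu_0)\ne0$.
If not, put $\phi'=\partial_\lambda\phi(i\beta_0,\mu_0)$ and differentiate \eqref{char}.
This shows that $e^{i\beta_0t}(\phi'+t\phi)$ solves the linearization of \eqref{mean}.
The velocity part of $\phi'$ belongs to $\cS_{\pi_0}\bY_w+(\partial_\lambda\cS_{\pi_0})\bY$, taken in the first mode.
As $\beta_0\notin\Omega_0\mathbb Z$, it is decaying by item 3 of Proposition \ref{whole}.
Its image under \eqref{dmap} is a decaying solution $e^{i\beta_0t}(\Upsilon_1+t\Upsilon_0)$ of \eqref{lin}, contrary to (H1).

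By (H3), $\Theta$ vanishes at points $(i\beta_0+\kappa(\mu-\mu_0)+o(|\mu-\mu_0|),\mu)$ with $\mu\to\mu_0$.
Hence $\partial_\mu\Theta=-\kappa\,\partial_\lambda\Theta$ at $(i\beta_0,\mu_0)$.
The derivative of $(\beta,\mu)\mapsto\Theta(i\beta,\mu)$ there is
\begin{equation}
(\beta',\mu')\longmapsto(i\beta'-\kappa\mu')\,\partial_\lambda\Theta .
\label{jac}
\end{equation}
Since $\re\kappa\ne0$, this is an isomorphism from $\R^2$ onto $\mathbb C$.

\medskip
\noindent{\it Step 3: the periodic curve.}
Restrict to $\lambda=i\beta$, and use $(V-V_s(\mu),\beta,\mu)$ as coordinates.
At $(0,\pi_0)$, the Jacobian of $(f_0,h)$ in these variables is block triangular, with diagonal blocks $\partial_Vf_0$ and \eqref{jac}.
It is therefore invertible.
The implicit function theorem gives a unique $C^1$ solution $\pi_\ep=(i\beta_\ep,V_\ep,\mu_\ep)$ of $(f_0,h)=0$.
Since $(f_0,h)(\ep,\pi_0)$ is smooth and even in $\ep$ and vanishes at $\ep=0$, we obtain \eqref{exp1}.

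The point $z_\ep=z(\ep,\pi_\ep)$ is a zero of $\mathcal F$.
By Lemma \ref{equiv}, it yields a periodic weak solution, and \eqref{class} follows from the bounds noted after that lemma.
We have $v_\ep\in C^1(\mathbb T;W^{1,2}_{\rm loc})$ and $q_\ep\in C^2$.
Hence $u_\ep\in C^1(\R;L^2_{\rm loc})\cap C(\R;W^{1,2}_{\rm loc})$.
Local regularity for the stationary Stokes system \cite[Chapter IV]{Ga-b}, applied first in $L^{3/2}$ and then in $L^2$, gives $u_\ep\in C(\R;W^{2,2}_{\rm loc}(\overline D))$.
So the solution is strong.

Proposition \ref{reduce} and \eqref{exp1} give
\[
z_\ep=z_0+2\ep\re(\phi e^{i\theta})+O(\ep^2)\qquad\mbox{in $\bX_w$}.
\]
Inserting this into \eqref{rep} and using \eqref{dmap}, we obtain \eqref{exp2}.
For small $\ep>0$ the first Fourier coefficient of $(u_\ep,W_\ep,\gamma_\ep)$ is thus nonzero, so the period is minimal.
This proves item 2.

\medskip
\noindent{\it Step 4: uniqueness.}
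By Lemma \ref{equiv}, a solution as in item 3 gives a zero $z$ of $\mathcal F$ near $z_0$.
After a time shift, $\amp(z)=\ep\ge0$.
By Proposition \ref{reduce}, $(z,0)=\hat z(\ep,\pi)$, and so $f_0=f_1=0$.
If $\ep=0$, the solution is steady and $V=V_s(\mu)$.
If $\ep>0$, then $h=0$, and Step 3 gives $\pi=\pi_\ep$ and $z=z_\ep$.
\hfill$\Box$

\end{document}
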